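\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Irr}{\mathbf{Irr}}
\newcommand{\Sc}{\mathbf{Sc}}
\newcommand{\q}{/\!/}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Cent}{\mathrm{C}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
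\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Extended quotients: a short proof]{A short proof of the extended
quotient theorem for the principal series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Extended quotients, principal series, Springer correspondence}

\begin{abstract}
Aubert, Baum and Plymen showed that a Bernstein component in the principal
series of a split $p$-adic group, with its Kazhdan--Lusztig--Reeder
parametrization, is canonically an extended quotient of the second kind. We
give a short proof. The obstacle is that centralizers in the dual group may be
disconnected. We remove it by writing the group algebra of each isotropy group
as an algebra of invariant matrices, whose simple factors are visibly indexed
by the parameters. No Clifford theory, $2$-cocycles, isogenies or affine
Springer correspondence are needed.
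\end{abstract}

\maketitle

\section{Introduction}

Let $\cG$ be a reductive group over a $p$-adic field $F$. To each point $\fs$
of the Bernstein spectrum belong a set $\Irr(\cG)^\fs$ of irreducible smooth
representations, a complex torus $T^\fs$, and a finite group $W^\fs$ acting on
$T^\fs$. The geometric conjecture of Aubert, Baum and Plymen \cite{ABP0}
describes the first of these as an extended quotient formed from the other two.

This article concerns the principal series. Thus $\cG$ is connected and split,
and $\fs=[\cT,\chi]_\cG$ for a smooth character $\chi$ of a split maximal torus
$\cT$. The hypothesis is that of \cite{ABP}:
\begin{itemize}
\item[(H)] either $\fs=[\cT,1]_\cG$, or $\cG$ has connected centre and $p$
satisfies the condition of \cite[p.~379]{Roc}.
\end{itemize}
Under (H), the set $\Irr(\cG)^\fs$ is labelled by Kazhdan--Lusztig--Reeder
parameters $(\Phi,\rho)$. The main theorem of \cite{ABP} starts from this
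labelling and produces a canonical bijection
\[
\mu^\fs\colon (T^\fs\q W^\fs)_2\longrightarrow \Irr(\cG)^\fs .
\]
We reprove it as Theorem~\ref{thm:main}. In \S\ref{sec:cochar} we recover the
accompanying results on cuspidal supports, cells and $L$-packets.

Here is the idea. View a point of $T^\fs$ as a homomorphism $\varphi$ from
$F^\times$ to the dual group. Let $M$ be its centralizer and put
$\Gamma=M/M^0$. For $x$ nilpotent in the Lie algebra of $M$, put
$A_x=\pi_0(\Cent_M(x))$, and let $V_x$ be the top homology of the Springer
fibre of $x$ in $M^0$. Tensor Springer's theorem for $M^0$ with
$\End\C[\Gamma]$ and take $\Gamma$-invariants. The result is
\begin{equation}\label{eq:key}
\C[W^\fs_\varphi]\;\simeq\;\bigoplus_{x}\End_{A_x}\bigl(V_x\otimes\C[\Gamma]\bigr),
\end{equation}
with one term for each nilpotent $M$-orbit. The simple factors on the left are
the points of the extended quotient over $\varphi$. Those on the right are the
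parameters over $\varphi$, because the same factor $\C[\Gamma]$ appears in the
homology from which $\rho$ is drawn.

We now compare this with earlier work. The proof in \cite{ABP} applies Clifford
theory to a Weyl group, a component group and a Hecke algebra. It passes
through an isogeny, and matches $2$-cocycles by means of tempered modules. The
shortest later route known to us is that of Aubert, Baum, Plymen and Solleveld
\cite[\S4]{ABPS1}. Besides the labelling, it quotes Kato's classification of
the representations of affine Weyl groups \cite{Kat}, Reeder's comparison of
two varieties of Borel subgroups \cite[Lemma~4.4.1]{R}, and a result of Shoji
on Green functions \cite{Sh}. Kato's theorem is already a parametrization of
the extended quotient, so it carries the main weight. Here these three results
are replaced by Proposition~\ref{prop:matrix}, Lemmas~\ref{lem:loc}
and~\ref{lem:orbits}, and Lemma~\ref{lem:top} respectively, all proved below
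without case analysis. The paper \cite{ABPS2} covers more groups, using the
Bala--Carter classification and Lusztig's asymptotic algebra. Solleveld
\cite{Sol} has a different approach, through general affine Hecke algebras.

The ingredients have precedents. Springer correspondences for disconnected
groups are constructed in \cite[Appendix]{BEG} and in \cite{ABPS2,AMS,DS}, the
last two by computing endomorphisms of induced sheaves. We obtain
\eqref{eq:key} instead from the connected case and the classical description of
a crossed product as a fixed-point algebra. Lemma~\ref{lem:top} is the result
quoted from \cite{Sh}; see also \cite[Theorem~24.8]{LuCS}. Rider and Russell
\cite{RR} deduce it from an orthogonal decomposition of a derived category. We
follow them, but need only two summands, whose orthogonality comes from
exactness of parabolic restriction, in the spirit of \cite{Gu}. What we
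contribute is the short route through these ideas.

The results we quote are the labelling itself (Theorem~\ref{thm:KLR}),
classical Springer theory for connected groups, the localization theorems for
$\C^\times$-actions, and standard facts on algebraic groups. Each is stated
where it is used. All homology has complex coefficients.

\tableofcontents

\section{Extended quotients and the principal series}\label{sec:ps}

If a finite group $W$ acts on a set $X$, with isotropy groups $W_x$, the
\emph{extended quotient of the second kind} is
\[
(X\q W)_2:=\{(x,\tau): x\in X,\ \tau\in\Irr(W_x)\}/W .
\]
It projects to $X/W$, with fibre $\Irr(W_x)$ over the orbit of $x$.

Let $G\supset T$ be the complex dual groups of $\cG\supset\cT$, and let $W$ now
be the Weyl group. Write $U_F$ for the units of the ring of integers of $F$,
$\val$ for the valuation, and $q$ for the order of the residue field. Smooth
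characters of $\cT$ correspond $W$-equivariantly to smooth homomorphisms
$F^\times\to T$. Let $\hat\chi$ be the restriction to $U_F$ of the homomorphism
corresponding to $\chi$. Then
\[
T^\fs=\{\varphi\in\Hom(F^\times,T):\varphi|_{U_F}=\hat\chi\},\qquad
W^\fs=\{w\in W: w\hat\chi=\hat\chi\}.
\]
Evaluation at a uniformizer identifies $T^\fs$ with $T$ as a $W^\fs$-space.
This gives the notation of \cite{ABP}, but we shall not need it.

We use the following fact \cite[Theorem~10.6]{Bo}.
\begin{itemize}
\item[(B)] In a connected solvable algebraic group, a subgroup consisting of
semisimple elements lies in a maximal torus and has connected centralizer.
\end{itemize}
Say that a homomorphism $\psi\colon F^\times\to G$ is \emph{of type} $\fs$ if
its image consists of semisimple elements and lies in a Borel subgroup, and
$\psi|_{U_F}$ is $G$-conjugate to $\hat\chi$.

\begin{lem}\label{lem:fusion}
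A homomorphism $\psi$ of type $\fs$ is $G$-conjugate to a point of $T^\fs$,
which is unique up to $W^\fs$.
\end{lem}

\begin{proof}
Suppose that two homomorphisms $f$ and $f'=gfg^{-1}$ take values in $T$. Then
$T$ and $gTg^{-1}$ are maximal tori of $\Cent_G(\im f')^0$. Multiplying $g$ by
an element of this group, we can make it normalize $T$. So $f$ and $f'$ are
$W$-conjugate.

By (B) we may assume that $\psi$ takes values in $T$. The observation gives
existence when applied to $\psi|_{U_F}$ and $\hat\chi$, and uniqueness when
applied to two points of $T^\fs$.
\end{proof}

Let $B_2\subset\SL(2,\C)$ be the upper triangular subgroup, and put
$Y_\alpha=\mathrm{diag}(\alpha,\alpha^{-1})$. Consider a homomorphism
\[
\Phi\colon F^\times\times\SL(2,\C)\to G
\]
which is of type $\fs$ on the first factor and algebraic on the second. By
local class field theory it is a Langlands parameter. Let $\bB_G^\Phi$ be the
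variety of Borel subgroups of $G$ containing $\Phi(F^\times\times B_2)$, and
put $A_\Phi=\pi_0(\Cent_G(\im\Phi))$. A \emph{Kazhdan--Lusztig--Reeder
parameter} is a pair $(\Phi,\rho)$ in which $\rho\in\Irr(A_\Phi)$ occurs in
$\rH_*(\bB_G^\Phi)$. Let $\fP^\fs$ be the set of $G$-conjugacy classes of such
pairs.

For such a pair and $\alpha\in\C^\times$, the homomorphism
$a\mapsto\Phi(a,Y_\alpha^{\val a})$ is again of type $\fs$. By
Lemma~\ref{lem:fusion} it defines a point
$i_\alpha(\Phi,\rho)\in T^\fs/W^\fs$.

\begin{thm}[Kazhdan--Lusztig \cite{KL}, Roche \cite{Roc}, Reeder \cite{R}]
\label{thm:KLR}
Under {\rm (H)} there is a canonical bijection $\fP^\fs\simeq\Irr(\cG)^\fs$. It
identifies $i_{\sqrt q}$ with the cuspidal support map
$\Sc\colon\Irr(\cG)^\fs\to T^\fs/W^\fs$.
\end{thm}

This is the labelling to which the theorem of \cite{ABP} refers. For
$\fs=[\cT,1]_\cG$ it is often phrased in terms of triples; see
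Remark~\ref{rem:triples}.

\section{Weyl groups of disconnected centralizers}\label{sec:weyl}

Fix $\varphi\in T^\fs$ and put $M=\Cent_G(\im\varphi)$. The group $M^0$ is
reductive with maximal torus $T$, and its roots are the roots of $G$ that are
trivial on $\im\varphi$. An element of $W$ which fixes $\varphi$ also fixes
$\hat\chi$, so $W^\fs_\varphi=\Nor_M(T)/T$.

Choose a Borel subgroup $B\supset T$ of $M^0$, and put
\[
W^0=\Nor_{M^0}(T)/T,\qquad \Gamma=\Nor_M(B,T)/T .
\]
The group $M^0$ permutes the pairs consisting of a Borel subgroup and a maximal
torus in it transitively, and the stabilizer of $(B,T)$ is $T$. Hence
\[
\Gamma\simeq M/M^0,\qquad W^\fs_\varphi=W^0\rtimes\Gamma .
\]
We let $M$ act on $\Gamma$ and on $\C[\Gamma]$ by left translation.

Let $\bB$ be the variety of Borel subgroups of $M^0$, and let $\cN$ be the
nilpotent cone in its Lie algebra. For $x\in\cN$, let $\bB_x\subset\bB$ consist
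of the Borel subgroups whose Lie algebra contains $x$, and put
\[
V_x=\rH_{2\dim\bB_x}(\bB_x),\qquad A_x=\pi_0(\Cent_M(x)),\qquad
A_x^0=\pi_0(\Cent_{M^0}(x)).
\]
Thus $A_x^0$ is the kernel of $A_x\to\Gamma$. Conjugation by $m\in M$ carries
$V_x$ to $V_{m\cdot x}$, so $M$ acts on the algebra
$\prod_{x\in\cN}\End V_x$.

The Springer correspondence for the connected group $M^0$
\cite[Theorems~3.4.1, 3.5.7 and 3.6.2]{CG} provides an action of $W^0$ on each
$V_x$, compatible with conjugation by $M^0$. It says that the nonzero spaces
$\Hom_{A_x^0}(\varrho,V_x)$, for $\varrho\in\Irr(A^0_x)$ and $(x,\varrho)$ taken
up to $M^0$-conjugacy, list $\Irr(W^0)$ without repetition. By Wedderburn's
theorem, this means that the actions define an isomorphism
\begin{equation}\label{eq:springer}
\sigma\colon\C[W^0]\xrightarrow{\ \sim\ }
\Bigl(\prod_{x\in\cN}\End V_x\Bigr)^{M^0}.
\end{equation}
As in \cite{ABP}, we twist by the sign character if necessary, so that $V_0$ is
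the trivial representation. The map $\sigma$ depends only on the triple
$(M^0,B,T)$, and so commutes with isomorphisms of such triples. In particular
it is $\Gamma$-equivariant.

\begin{prop}\label{prop:matrix}
Put $E_x=V_x\otimes\C[\Gamma]$. There is an isomorphism of algebras
\[
\C[W^\fs_\varphi]\;\simeq\;\bigoplus_{x\in\cN/M}\End_{A_x}(E_x).
\]
Consequently
\[
(x,\rho)\longmapsto\tau(x,\rho):=\Hom_{A_x}(\rho,E_x)
\]
is a bijection onto $\Irr(W^\fs_\varphi)$ from the set of $M$-conjugacy classes
of pairs $(x,\rho)$ with $\rho\in\Irr(A_x)$ occurring in $E_x$. This bijection
is independent of $B$.
\end{prop}

\begin{proof}
The right-hand side is $(\prod_{x\in\cN}\End E_x)^M$. We take the invariants in
two stages. Since $M^0$ acts trivially on $\C[\Gamma]$, Eqn.~\eqref{eq:springer}
identifies the $M^0$-invariants with $\C[W^0]\otimes\End\C[\Gamma]$. This is the
algebra of matrices $a=(a_{c,d})_{c,d\in\Gamma}$ with entries in $\C[W^0]$. Such
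a matrix is $\Gamma$-invariant if and only if
\[
a_{gc,gd}=g\,a_{c,d}\,g^{-1}\qquad(g,c,d\in\Gamma).
\]
So an invariant matrix is determined by its row $(a_{1,d})_d$, and that row is
arbitrary. Therefore $a\mapsto\sum_d a_{1,d}\,d$ is a linear bijection from the
invariant matrices to $\C[W^0\rtimes\Gamma]$. It is multiplicative, because
\[
\Bigl(\sum_c a_{1,c}\,c\Bigr)\Bigl(\sum_d b_{1,d}\,d\Bigr)
=\sum_{c,d}a_{1,c}\,b_{c,cd}\,cd=\sum_e (ab)_{1,e}\,e .
\]
This proves the first assertion. The second follows, since the simple modules
of $\End_{A_x}(E_x)$ are the nonzero spaces $\Hom_{A_x}(\rho,E_x)$.

Any other choice of $B$ is $nBn^{-1}$ with $n\in\Nor_{M^0}(T)$. It leads to the
bijection transported by $n$. But $n$ acts trivially both on
$\Irr(W^\fs_\varphi)$ and on the $M$-conjugacy classes of pairs.
\end{proof}

\begin{rem}\label{rem:restrict}
Explicitly, $w\in W^0$ and $g\in\Gamma$ act on $E_x$ by
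\[
w(v\otimes c)=\sigma(cwc^{-1})v\otimes c,\qquad
g(v\otimes c)=v\otimes cg^{-1}.
\]
Hence each constituent of $\tau(x,\rho)|_{W^0}$ is a Springer representation
attached to an $M$-conjugate of $x$.
\end{rem}

\section{The homology of Springer fibres}

The definition of $\fP^\fs$ involves the total homology of a fixed-point set,
whereas $V_x$ is the top homology of $\bB_x$. Two lemmas connect them. We shall
apply the first to $\bB_x$, which has no odd homology
\cite[Theorem~3.9]{DLP}. This vanishing is already used in the proof of
Theorem~\ref{thm:KLR}.

\begin{lem}\label{lem:loc}
Let $X$ be a projective variety without odd homology, on which $\C^\times$ and
an algebraic group $C$ have commuting actions. Then
$\rH_*(X)\simeq\rH_*(X^{\C^\times})$ as ungraded $\pi_0(C)$-modules.
\end{lem}

\begin{proof}
By parity, $\rH^*_{\C^\times}(X)$ is a free module of finite rank over
$\rH^*_{\C^\times}(\mathrm{pt})=\C[z]$, with fibre $\rH^*(X)$ at $z=0$. By the
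localization theorem, restriction to $X^{\C^\times}$ becomes an isomorphism when
$z$ is inverted, so the fibre at $z=1$ is $\rH^*(X^{\C^\times})$. The
$\pi_0(C)$-isotypic summands are also free over $\C[z]$. Hence the two fibres
are isomorphic $\pi_0(C)$-modules. Now dualize.
\end{proof}

The second lemma concerns only the connected group $M^0$. The proofs in
\cite{ABP,ABPS1} quote it from \cite{Sh}. A reader willing to do the same can
skip its proof, the only place where we use sheaves.

\begin{lem}\label{lem:top}
Every irreducible representation of $A_x^0$ which occurs in $\rH_*(\bB_x)$
occurs in $V_x$.
\end{lem}

\begin{proof}
We may work with cohomology. The action on $\bB$ factors through the adjoint
group, so we may take $M^0$ semisimple and simply connected. Then $A^0_x$ is the
fundamental group of the orbit of $x$, and all local systems on orbits are
equivariant. Let $\cD$ be the bounded derived category of complexes on $\cN$
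that are constructible with respect to the orbits.

Let $\fn$ be the nilradical of the Lie algebra of $B$, put $\nu=\dim\bB$, and
let $f\colon\widetilde\cN=M^0\times_B\fn\to\cN$ be the Springer resolution. The
complex $K=f_*\C[2\nu]$ is a self-dual semisimple perverse sheaf \cite{BM}. For
the orbit $\cO$ of $x$ one has \cite[\S3.3]{CG}
\[
2\dim\bB_x=2\nu-\dim\cO,\qquad 2\dim(\cO\cap\fn)=\dim\cO .
\]
Call an irreducible local system $\cL$ on $\cO$ \emph{Springer} if
$\IC(\cO,\cL)$ is a summand of $K$. In that case $\cL_x$ occurs in
$\mathcal H^{-\dim\cO}(K)_x$, which is the top cohomology of $\bB_x$. So it
suffices to show that only Springer local systems occur in the restrictions to
orbits of the sheaves $\mathcal H^i(K)$.

\emph{Step 1: if $P\in\cD$ is simple perverse, then $\rH^i_c(\fn,P)=0$ for
$i\ne0$.} This is the exactness of parabolic restriction
\cite[Proposition~4.7]{AHR}; we recall the argument. The complex $P|_\cO$ lies
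in degrees $\le-\dim\cO$, and $\cO\cap\fn$ has real dimension $\dim\cO$. This
gives the vanishing for $i>0$. A regular dominant cocharacter acts on the normal
variety $\cN$ with the single fixed point $0$. Its attracting set is $\fn$, and
its repelling set is the opposite nilradical $\fn^-$. In this situation Braden's
theorem \cite[Theorem~1]{Br} says that $\rH^i_c(\fn,P)$ is dual to
$\rH_c^{-i}(\fn^-,\mathbb DP)$, where $\mathbb D$ is Verdier duality. This gives
the vanishing for $i<0$.

\emph{Step 2: $\cD$ splits.} Adjunction, Poincar\'e duality on
$\widetilde\cN$, and Step~1 applied to the fibres of $\widetilde\cN$ over the
simply connected base $\bB$ give
\[
\Hom(P,K[i])^*\simeq\rH_c^{2\nu-i}(\widetilde\cN,f^*P)
\simeq\rH^{2\nu-i}(\bB)\otimes\rH^0_c(\fn,P).
\]
Suppose that $P$ is not a summand of $K$. The case $i=0$ forces
$\rH^0_c(\fn,P)=0$, and so $\Hom(P,K[i])=0$ for all $i$. The same holds for
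$\mathbb DP$, whence $\Hom(K,P[i])=0$ for all $i$. Let $\cD_1$ and $\cD_2$ be the
triangulated subcategories generated by the simple summands of $K$ and by the
other simple perverse sheaves. They generate $\cD$, and there are no nonzero
morphisms between them in either direction. Thus $\cD=\cD_1\oplus\cD_2$.

\emph{Step 3.} Let $j\colon\cO\to\cN$ be the inclusion of an orbit, and let
$\cL$ be an irreducible local system on $\cO$. Since $\End(j_!\cL)=\C$, the
object $j_!\cL$ lies in $\cD_1$ or in $\cD_2$. There is a nonzero morphism
$j_!\cL[\dim\cO]\to\IC(\cO,\cL)$, so it lies in $\cD_1$ exactly when $\cL$ is
Springer. Like every object of $\cD$, the complex $K$ is built from objects
$j_!\cL$ by shifts and cones. Projecting to $\cD_1$, we see that the Springer
$\cL$ suffice. Hence no other local system occurs in any
$\mathcal H^i(K)|_\cO$.
\end{proof}

\begin{rem}\label{rem:triples}
For $\fs=[\cT,1]_\cG$ and arbitrary centre, the classification in \cite{KL,R}
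uses triples $(s,u,\rho)$. Here $s\in G$ is semisimple, $u$ is unipotent,
$sus^{-1}=u^q$, and $\rho\in\Irr(\pi_0(\Cent_G(s,u)))$ occurs in the homology of
the variety $X$ of Borel subgroups containing $s$ and $u$. For a uniformizer
$\varpi$, the formulas $s=\Phi(\varpi,Y_{\sqrt q})$ and
$u=\Phi\bigl(1,\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)\bigr)$
match the conjugacy classes of the $\Phi$ with those of the $(s,u)$, and
identify the component groups \cite[\S2.4]{KL}, \cite[\S\S4.2--4.3]{R}. The
torus $\{\Phi(1,Y_\alpha)\}$ acts on $X$ with fixed set $\bB_G^\Phi$, and $X$ has
no odd homology \cite[\S4]{KL}, \cite{DLP}. By Lemma~\ref{lem:loc} the two
conditions on $\rho$ agree.
\end{rem}

\section{The parameters $\Phi$ and $\rho$}\label{sec:param}

Keep $\varphi$ and $M$ as in \S\ref{sec:weyl}. The parameters $\Phi$ that
restrict to $\varphi$ on $F^\times$ are the maps
\begin{equation}\label{eq:Phi}
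\Phi(a,Y)=\varphi(a)\,\gamma(Y),
\end{equation}
with $\gamma\colon\SL(2,\C)\to M^0$ an algebraic homomorphism. Put
$x=d\gamma\bigl(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr)$. By the
theorems of Jacobson--Morozov and Kostant \cite[\S3.7]{CG}, every $x\in\cN$
arises in this way, and the unipotent radical $U$ of $\Cent_{M^0}(x)$ acts simply
transitively on the $\gamma$ that give $x$. Hence $\Phi\mapsto x$ is a bijection
on $M$-conjugacy classes, and $\Cent_M(x)=U\rtimes\Cent_M(\im\gamma)$. As $U$ is
connected and $\Cent_M(\im\gamma)=\Cent_G(\im\Phi)$, we obtain
\[
A_\Phi=A_x .
\]

\begin{lem}\label{lem:orbits}
The variety of Borel subgroups of $G$ containing $\im\varphi$ is, as an
$M$-variety, a nonempty finite disjoint union of copies of $\bB\times\Gamma$.
\end{lem}

\begin{proof}
Let $B'$ be such a Borel subgroup. By (B), some maximal torus of $B'$ contains
$\im\varphi$. This torus lies in $M^0$, so it is $M^0$-conjugate to $T$. Thus
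every $M$-orbit has a member $B'\supset T$, and there are finitely many orbits.

The stabilizer of this member is $\Cent_{B'}(\im\varphi)$, which is solvable and,
by (B), connected. It contains $T$ and the root groups of $M^0$ that are positive
for $B'$, so it is a Borel subgroup of $M^0$. Each orbit is therefore isomorphic
to $M/B$. In particular the orbits are projective, hence closed, hence also open.
Finally, $mB\mapsto(mBm^{-1},mM^0)$ identifies $M/B$ with $\bB\times\Gamma$.
\end{proof}

\begin{prop}\label{prop:rho}
An irreducible representation of $A_\Phi=A_x$ occurs in $\rH_*(\bB_G^\Phi)$ if
and only if it occurs in $E_x$.
\end{prop}

\begin{proof}
Take the fixed points of $\gamma(B_2)$ in Lemma~\ref{lem:orbits}. This group acts
trivially on $\Gamma$. Its fixed points on $\bB$ are the fixed points of the torus
$\{\gamma(Y_\alpha)\}$ on $\bB_x$. By Lemma~\ref{lem:loc}, with
$C=\Cent_M(\im\gamma)$, the $A_x$-module $\rH_*(\bB_G^\Phi)$ is thus a nonzero
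multiple of $\rH_*(\bB_x)\otimes\C[\Gamma]$.

The group $A_x/A_x^0$ acts freely on $\Gamma$. So, for any $A_x$-module $Y$, the
module $Y\otimes\C[\Gamma]$ is a nonzero multiple of $\Ind_{A_x^0}^{A_x}Y$. Its
set of constituents therefore depends only on the set of constituents of
$Y|_{A_x^0}$. By Lemma~\ref{lem:top}, the latter set is the same for
$Y=\rH_*(\bB_x)$ and for $Y=V_x$.
\end{proof}

\section{The main result}

\begin{thm}\label{thm:main}
Let $\cG$ be a connected split reductive $p$-adic group and let
$\fs=[\cT,\chi]_\cG$. With $\Phi$ as in Eqn.~\eqref{eq:Phi}, the rule
\[
\bigl(\varphi,\ \Hom_{A_x}(\rho,V_x\otimes\C[\Gamma])\bigr)
\longmapsto(\Phi,\rho)
\]
is a canonical bijection $(T^\fs\q W^\fs)_2\to\fP^\fs$. Under {\rm (H)} it is
therefore a canonical bijection
\[
\mu^\fs\colon(T^\fs\q W^\fs)_2\longrightarrow\Irr(\cG)^\fs,
\]
expressed in Kazhdan--Lusztig--Reeder parameters.
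\end{thm}

\begin{proof}
Both $(T^\fs\q W^\fs)_2$ and $\fP^\fs$ map to $T^\fs/W^\fs$, the second by $i_1$.
Over the orbit of $\varphi$, the first fibre is $\Irr(W^\fs_\varphi)$. The second
is the set of $M$-conjugacy classes of parameters $(\Phi,\rho)$ with
$\Phi|_{F^\times}=\varphi$. By \S\ref{sec:param}, and in particular
Proposition~\ref{prop:rho}, this is the set of $M$-conjugacy classes of pairs
$(x,\rho)$ with $\rho$ occurring in $E_x$. Proposition~\ref{prop:matrix} matches
the two fibres by the stated rule.

The matching depends only on $(G,T,\varphi)$, so it commutes with conjugation by
$\Nor_G(T)$. It is therefore independent of the choice of $\varphi$ in its orbit.
The last assertion follows from Theorem~\ref{thm:KLR}.
\end{proof}

By Remark~\ref{rem:restrict}, the parameter $\Phi$ attached to a point is the one
attached to it in \cite{ABP}. As there, matching the conjugacy classes of each
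isotropy group with its irreducible representations turns $\mu^\fs$ into a
non-canonical bijection from the extended quotient of the first kind
$T^\fs\q W^\fs$.

\section{Correcting cocharacters, cells and $L$-packets}\label{sec:cochar}

Assume (H), and identify $\Irr(\cG)^\fs$ with $\fP^\fs$. Let $T$ act on $T^\fs$ by
unramified twists: $(\varphi\cdot s)(a)=\varphi(a)s^{\val a}$.

Given $(\varphi,\tau)$, let $x$ be the nilpotent element that the Springer
correspondence attaches to a constituent of $\tau|_{W^0}$, and take $\gamma$ as in
\S\ref{sec:param}. After conjugating $x$ and $\gamma$ in $M^0$, the cocharacter
$h(\alpha)=\gamma(Y_\alpha)$ takes values in $T$. It is the \emph{correcting
cocharacter}. Define
\[
\pi_\alpha(\varphi,\tau)=\varphi\cdot h(\alpha)\in T^\fs/W^\fs .
\]
By Remark~\ref{rem:restrict}, the Langlands parameter of $\mu^\fs(\varphi,\tau)$ is
given by Eqn.~\eqref{eq:Phi} with this $\gamma$. Hence $\pi_\alpha$ is well
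defined, and the diagram
\[
\begin{CD}
(T^\fs\q W^\fs)_2 @>\mu^\fs>> \Irr(\cG)^\fs\\
@V\pi_\alpha VV @VV i_\alpha V\\
T^\fs/W^\fs @= T^\fs/W^\fs
\end{CD}
\]
commutes for every $\alpha\in\C^\times$. In particular
$\pi_{\sqrt q}=\Sc\circ\mu^\fs$. So the fibre of $\pi_{\sqrt q}$ over a character
of $\cT$ counts the inequivalent irreducible constituents of its normalized
parabolic induction.

To define cells, recall two facts. The group $H=\Cent_G(\im\hat\chi)$ is connected
with Weyl group $W^\fs$ \cite[pp.~394--395]{Roc}; it equals $G$ if
$\fs=[\cT,1]_\cG$. Its unipotent classes correspond bijectively to the two-sided
cells of $X^*(T)\rtimes W^\fs$, the trivial class corresponding to the lowest cell
$\bc_0$ \cite[Theorem~4.8]{LuIV}. Since $M\subset H$, we can sort the points
$(\varphi,\tau)$ by the $H$-class of $\exp x$:
\[
(T^\fs\q W^\fs)_2=\bigsqcup_{\bc}\,(T^\fs\q W^\fs)_2^{\bc}.
\]
If $\tau$ is trivial then $x=0$, so the ordinary quotient $T^\fs/W^\fs$ lies in the
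$\bc_0$-component. The cell $\bc$ determines $\gamma$ up to $H$-conjugacy, and hence
$h$ up to $W^\fs$. Fix one such $h_\bc$. Every point of the $\bc$-component then has
a representative $(\varphi,\tau)$ with
$\pi_\alpha(\varphi,\tau)=\varphi\cdot h_\bc(\alpha)$ for all $\alpha$.

\begin{thm}
The representations $\mu^\fs(\varphi,\tau)$ and $\mu^\fs(\varphi',\tau')$ lie in
one $L$-packet if and only if
$\pi_\alpha(\varphi,\tau)=\pi_\alpha(\varphi',\tau')$ for all
$\alpha\in\C^\times$. In that case the two points lie in the same
$\bc$-component.
\end{thm}

\begin{proof}
Lying in one $L$-packet means that $\Phi$ and $\Phi'$ are $G$-conjugate. If they
are, then the values of each $i_\alpha$ agree. A conjugating element fixes
$\hat\chi$, so it lies in $H$, and the cells agree too.

Conversely, suppose that the values of each $\pi_\alpha$ agree. The finitely many
Zariski closed sets
\[
\{\alpha: w(\varphi\cdot h(\alpha))=\varphi'\cdot h'(\alpha)\},\qquad w\in W^\fs,
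\]
cover $\C^\times$, so one of them is all of $\C^\times$. Apply the corresponding
$w$. Taking $\alpha=1$ gives $\varphi=\varphi'$, and then $h=h'$. By Mal'cev's
theorem \cite[Theorem~3.4.12]{CM}, two homomorphisms $\SL(2,\C)\to M^0$ that agree
on the diagonal torus are $M^0$-conjugate. Hence $\Phi$ and $\Phi'$ are conjugate.
\end{proof}

This gives the criterion of \cite[\S12]{ABP}, and shows that its condition on
cells follows from its condition on the $\pi_\alpha$.

\section{An example}

Let $\cG=\mathrm{Sp}(4,F)$ and $\chi=1$, so that $G=\mathrm{SO}(5,\C)$. Let
$\varphi$ send a uniformizer to an element with eigenvalues $-1,-1,-1,-1,1$. Then
$M\simeq\mathrm O(4,\C)$, and $W^\fs_\varphi=W$ is dihedral of order $8$. The Lie
algebra of $M$ is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and $\Gamma$, of order
$2$, exchanges the summands.

If $e\in\mathfrak{sl}_2$ is a nonzero nilpotent, the $M$-orbits in $\cN$ are those
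of $(0,0)$, $(e,0)$ and $(e,e)$. Each Springer fibre is irreducible, so
$E_x=\C[\Gamma]$. The map $A_x\to\Gamma$ is trivial for $(e,0)$ and onto for the
other two. Eqn.~\eqref{eq:key} reads
\[
\C[W]\simeq(\C\oplus\C)\oplus\mathrm M_2(\C)\oplus(\C\oplus\C).
\]
The five points of the extended quotient over $\varphi$ thus fall into three
$L$-packets, which meet $\Irr(\cG)^\fs$ in two, one and two representations.

\begin{thebibliography}{ABPS2}

\bibitem[AHR]{AHR} P.~Achar, A.~Henderson, S.~Riche, Geometric Satake, Springer
correspondence, and small representations II, Represent. Theory {\bf 19} (2015)
94--166.

\bibitem[ABP0]{ABP0} A.-M.~Aubert, P.~Baum, R.~Plymen, Geometric structure in the
representation theory of $p$-adic groups, C.~R. Acad. Sci. Paris, Ser.~I
{\bf 345} (2007) 573--578.

\bibitem[ABP]{ABP} A.-M.~Aubert, P.~Baum, R.~Plymen, Extended quotients in the
principal series of reductive $p$-adic groups, arXiv:1110.6596.

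\bibitem[ABPS1]{ABPS1} A.-M.~Aubert, P.~Baum, R.~Plymen, M.~Solleveld, Geometric
structure for the principal series of a split reductive $p$-adic group with
connected centre, J. Noncommut. Geom. {\bf 10} (2016) 663--680.

\bibitem[ABPS2]{ABPS2} A.-M.~Aubert, P.~Baum, R.~Plymen, M.~Solleveld, The
principal series of $p$-adic groups with disconnected centre, Proc. London Math.
Soc. {\bf 114} (2017) 798--854.

\bibitem[AMS]{AMS} A.-M.~Aubert, A.~Moussaoui, M.~Solleveld, Generalizations of
the Springer correspondence and cuspidal Langlands parameters, Manuscripta Math.
{\bf 157} (2018) 121--192.

\bibitem[BEG]{BEG} V.~Baranovsky, S.~Evens, V.~Ginzburg, Representations of
quantum tori and double-affine Hecke algebras, arXiv:math/0005024.

\bibitem[Bo]{Bo} A.~Borel, Linear algebraic groups, 2nd ed., Springer, 1991.

\bibitem[BM]{BM} W.~Borho, R.~MacPherson, Repr\'esentations des groupes de Weyl
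et homologie d'intersection pour les vari\'et\'es nilpotentes, C.~R. Acad. Sci.
Paris, S\'er.~I {\bf 292} (1981) 707--710.

\bibitem[Br]{Br} T.~Braden, Hyperbolic localization of intersection cohomology,
Transform. Groups {\bf 8} (2003) 209--216.

\bibitem[CG]{CG} N.~Chriss, V.~Ginzburg, Representation theory and complex
geometry, Birkh\"auser, 1997.

\bibitem[CM]{CM} D.~Collingwood, W.~McGovern, Nilpotent orbits in semisimple Lie
algebras, Van Nostrand Reinhold, 1993.

\bibitem[DLP]{DLP} C.~De Concini, G.~Lusztig, C.~Procesi, Homology of the
zero-set of a nilpotent vector field on a flag manifold, J. Amer. Math. Soc.
{\bf 1} (1988) 15--34.

\bibitem[DS]{DS} P.~Dillery, D.~Schwein, A stacky generalized Springer
correspondence and rigid enhancements of $L$-parameters, arXiv:2308.11752.

\bibitem[Gu]{Gu} S.~Gunningham, A derived decomposition for equivariant
$D$-modules, preprint, 2017.

\bibitem[Ka]{Kat} S.-I.~Kato, A realization of irreducible representations of
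affine Weyl groups, Indag. Math. {\bf 45} (1983) 193--201.

\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, Proof of the Deligne--Langlands
conjecture for Hecke algebras, Invent. Math. {\bf 87} (1987) 153--215.

\bibitem[L1]{LuCS} G.~Lusztig, Character sheaves V, Adv. Math. {\bf 61} (1986)
103--155.

\bibitem[L2]{LuIV} G.~Lusztig, Cells in affine Weyl groups IV, J. Fac. Sci.
Univ. Tokyo, Sect. IA Math. {\bf 36} (1989) 297--328.

\bibitem[Re]{R} M.~Reeder, Isogenies of Hecke algebras and a Langlands
correspondence for ramified principal series representations, Represent. Theory
{\bf 6} (2002) 101--126.

\bibitem[RR]{RR} L.~Rider, A.~Russell, Perverse sheaves on the nilpotent cone and
Lusztig's generalized Springer correspondence, arXiv:1409.7132.

\bibitem[Ro]{Roc} A.~Roche, Types and Hecke algebras for principal series
representations of split reductive $p$-adic groups, Ann. Sci. \'Ec. Norm. Sup.
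{\bf 31} (1998) 361--413.

\bibitem[Sh]{Sh} T.~Shoji, Green functions of reductive groups over a finite
field, Proc. Sympos. Pure Math. {\bf 47} (1987) 289--301.

\bibitem[So]{Sol} M.~Solleveld, On the classification of irreducible
representations of affine Hecke algebras with unequal parameters, Represent.
Theory {\bf 16} (2012) 1--87.

\end{thebibliography}
\end{document}
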